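\documentclass[reqno,12pt,oneside]{amsart}

\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[top=3cm,bottom=2.5cm,left=2.5cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}

\title[Renormalization and rigidity of multicritical circle maps]{Renormalization and rigidity of multicritical circle maps: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


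\begin{abstract} Estevez and Guarino proved that, for almost every rotation number, two $C^3$ bicritical circle maps with the same signature are $C^{1+\alpha}$ conjugate as soon as their renormalizations converge together exponentially fast in the $C^1$ topology. We give a short proof of this theorem. The two renormalizations are compared in the coordinate given by the invariant measure, where the dynamics is an isometry and errors only add up. No fine grid is needed, and the argument does not depend on the relative position of the critical points. It applies to any number of critical points, and requires only $C^0$ convergence.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns \emph{multicritical circle maps}: $C^3$ homeomorphisms of the circle whose critical points are finite in number and of power-law type. When the rotation number is irrational, such a map is topologically conjugate to a rotation, by a theorem of Yoccoz \cite{Yo}. The rigidity problem asks when a conjugacy between two of these maps is smooth. It is usually solved in two steps. One first shows that the renormalizations of the two maps approach each other exponentially fast, and then one converts this information into smoothness. Our purpose is to simplify the second step.

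\subsection{Main result} Let $f$ be a multicritical circle map with irrational rotation number $\rho$ and invariant probability measure $\mu_f$. List its critical points $c_0,\dots,c_{N-1}$ in cyclic order. The \emph{signature} of $f$ consists of $\rho$, $N$, the criticalities of the points $c_i$, and the masses $\mu_f[c_i,c_{i+1})$. If $f$ and $g$ have the same signature, there is an orientation preserving conjugacy $h$ between them that matches their critical points, and we say that $c_i$ and $h(c_i)$ \emph{correspond}. The map $f$ is \emph{bicritical} when $N=2$. The following is the main theorem of \cite{EG}.

\begin{maintheorem}[Estevez--Guarino]\label{thmA} For every $\rho$ in a subset of $(0,1)$ of full Lebesgue measure, the following holds. Suppose that two $C^3$ bicritical circle maps $f$ and $g$ have rotation number $\rho$ and the same signature, and that at each pair of corresponding critical points the $C^1$ distance between their $n$-th renormalizations is exponentially small in $n$. Then the conjugacy $h$ is a $C^{1+\alpha}$ diffeomorphism for some $\alpha>0$.
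\end{maintheorem}

Our proof covers the whole set $\mathcal{A}$ of rotation numbers treated in \cite{EG}, which includes all numbers of bounded type. With no extra work it gives Theorem \ref{thmB} of Section \ref{secreduction}, where $N$ is arbitrary and the convergence is only in the $C^0$ distance.

\subsection{Earlier work} For one critical point the theorem is due to de Faria and de Melo \cite{dFdM}, who introduced the set $\mathcal{A}$ and assumed $C^0$ convergence. Some arithmetic condition is necessary, as shown in \cite[Section 5]{dFdM} and by Avila \cite{Av}. Estevez and Guarino adapted the method of \cite{dFdM} to two critical points. They use $C^1$ convergence to locate the second critical point of the return maps, and in their closing remark they indicate how they expect the construction to extend to more critical points (the multicritical statement is also quoted in the survey \cite{dFGsurvey}).

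For arbitrary irrational rotation numbers, exponential convergence in the $C^2$ distance yields a $C^1$ conjugacy. This was proved by Khanin and Teplinsky \cite{KT} for one critical point, and by Estevez \cite{Es} for two, building on the partitions of \cite{EG}. For rotation numbers of bounded type, convergence of renormalization is known for real-analytic maps with two cubic critical points \cite{ESY,Yam}. Gorbovickis and Yampolsky \cite{GY} established both convergence and $C^{1+\alpha}$ rigidity, again for bounded type, for real-analytic maps with any number of critical points and for $C^3$ maps with two cubic ones.

\subsection{Strategy of the proof of Theorem \ref{thmA}} We keep the general plan of \cite{dFdM,EG}. First, $h$ is shown to be exponentially close to an affine map on the $n$-th renormalization interval of a critical point, by going a further $\sigma n$ levels down, with $\sigma$ small. Then this estimate is carried around the circle by Koebe's principle.

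The difficulty lies in the first part, where one must compare long orbits of two nearby return maps $F$ and $G$. These orbits cross almost parabolic regions and pass close to critical points. In \cite{EG} they are followed with the help of auxiliary partitions adapted to both critical orbits, Yoccoz's lemma, and a perturbation estimate for almost parabolic maps. The partitions are then reorganized into a fine grid.

We instead let $\Phi$ and $\Psi$ be the distribution functions of the invariant measures of $F$ and $G$. They conjugate $F$ and $G$ to one and the same piecewise translation, so $u=\Phi-\Psi$ satisfies
\[
u\circ G-u=\Phi\circ G-\Phi\circ F .
\]
The right-hand side is small, and therefore $u$ grows at most linearly along an orbit of $G$, wherever the critical points may be. Monotonicity then bounds $u$ everywhere. All we need to know about the geometry is a rough comparison between length and measure (Proposition \ref{scales}). We prove it from the real bounds, the cross-ratio inequality and Koebe's principle. Finally, we test the smoothness of $h$ on pairs of adjacent intervals of equal length, so that no grid has to be built.

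\subsection*{Brief summary} Section \ref{secprelim} fixes notation and states the classical results we use. Section \ref{secreduction} reduces Theorem \ref{thmA} to Theorem \ref{thmB} and gives a criterion for smoothness. Length and measure are compared in Section \ref{secscales}, and Theorem \ref{thmB} is proved in Section \ref{secproof}.

\section{Preliminaries}\label{secprelim}

We write $X\lesssim Y$ or $X=O(Y)$ when $|X|\leq CY$, and $X\asymp Y$ when $X\lesssim Y\lesssim X$. The constant $C$ may depend on the maps under consideration, but never on points, intervals or levels.

\subsection{Multicritical circle maps}

\begin{definition} A \emph{multicritical circle map} is an orientation preserving $C^3$ homeomorphism $f$ of $\R/\Z$ with $N\geq1$ critical points, such that near each critical point $c$ one has $f=f(c)+\phi\,|\phi|^{d-1}$. Here $d>1$ is the \emph{criticality} of $c$, and $\phi$ is an orientation preserving local $C^3$ diffeomorphism vanishing at $c$.
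\end{definition}

The rotation number $\rho=[a_0,a_1,\dots]\in(0,1)$ is always irrational. Let $p_n/q_n=[a_0,\dots,a_{n-1}]$, with $p_0=0$ and $q_0=1$, and put $\theta_n=|q_n\rho-p_n|$. The sequence $\theta_n$ decreases, and
\begin{equation}\label{theta}
\theta_{n-1}=a_n\theta_n+\theta_{n+1},\qquad \theta_{n+2}<\tfrac12\,\theta_n,\qquad \tfrac12<q_{n+1}\theta_n<1 .
\end{equation}

We work on the real line. Thus $f$ also denotes the lift with translation number $\rho$, and $\mu=\mu_f$ the lift of the invariant measure. By \cite{Yo}, the distribution function of $\mu$ is a homeomorphism conjugating $f$ to the translation by $\rho$. The word \emph{measure} will refer to $\mu$, and $|T|$ is the Euclidean length of an interval $T$. Let
\[
f_n=f^{q_n}-p_n,\qquad \ell_n(x)=|f_n(x)-x| ,
\]
and let $I_n(x)$ be the closed interval between $x$ and $f_n(x)$. It has measure $\theta_n$ and length $\ell_n(x)$. The map $f_n$ commutes with $f$, and it moves points to the right for even $n$ and to the left for odd $n$.

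We use a standard property of rotations.
\begin{enumerate}
\item[(R)] Any $q_{n+1}$ consecutive points of an orbit cut the circle into arcs of measure at least $\theta_n$ and less than $2\theta_n$.
\end{enumerate}
(The two possible values are $\theta_n$ and $\theta_n+\theta_{n+1}$.) Applying this to backward orbits, we get:
\begin{enumerate}
\item[(R$'$)] If $V$ is a closed interval with $\mu(V)\leq2\theta_n$, the intervals $f^i(V)$, $0\leq i<q_{n+1}$, cover each point of the circle at most three times. If $\mu(V)=2\theta_n$, they cover the whole circle.
\end{enumerate}

\subsection{Real bounds and distortion} We rely on three classical results. The first goes back to Herman \cite{He} and \'Swi\k{a}tek \cite{Sw}. Its two parts are contained in \cite[Lemma 3.3 and Theorem 3.1]{EdF}.

\begin{theorem}[Real bounds]\label{realbounds} For all $n\geq0$ we have $\ell_n(f_n(x))\asymp\ell_n(x)$ at every point $x$, and $\ell_{n+1}(c)\asymp\ell_n(c)$ at every critical point $c$.
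\end{theorem}

The second is due to \'Swi\k{a}tek \cite{Sw}; see \cite[Section 2]{EdF} for this formulation. For a quadruple $Q=(x_1<x_2<x_3<x_4)$, put
\[
b(Q)=\frac{(x_2-x_1)(x_4-x_3)}{(x_3-x_1)(x_4-x_2)} .
\]

\begin{theorem}[Cross-ratio inequality]\label{cri} There is $C=C(f)$ such that, if the intervals spanned by finitely many quadruples $Q_i$ cover each point of the circle at most $k$ times, then $\prod_i b(f(Q_i))/b(Q_i)\leq C^k$.
\end{theorem}

The third is \cite[Section IV.3, Theorem 3.1]{dMvS}; see also \cite[Lemma 2.5]{dFG}. Given intervals $M\subset V$, we say that $M$ has \emph{space} $\tau$ in $V$ if both components of $V\setminus M$ have length at least $\tau|M|$.

\begin{theorem}[Koebe's principle]\label{koebe} There is $C_0=C_0(f)$ with the following property. If $f^j$ has no critical point in the interior of an arc $V$, and $f^j(M)$ has space $\tau$ in $f^j(V)$, then
\[
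\frac{Df^j(x)}{Df^j(y)}\leq\Big(1+\frac1\tau\Big)^2\exp\Big(C_0\sum_{i<j}|f^i(V)|\Big)\qquad\text{for all }x,y\in M .
\]
\end{theorem}

We record one consequence of the real bounds and one of Koebe's principle.

\begin{corollary}\label{comparable} If $\theta_n\leq\mu(T)\leq2\theta_n$, then $|T|\asymp\ell_n(x)$ for all $x\in T$. In particular, $\ell_n(x)\asymp\ell_n(y)$ whenever the interval between $x$ and $y$ has measure at most $2\theta_n$.
\end{corollary}

\begin{proof} Let $y$ be the endpoint of $T$ for which $I_n(y)\subset T$. Then $T$ and $I_n(x)$ are covered by the intervals $I_n(f_n^i(y))$, $i=0,1,2$, while $I_n(y)$ is covered by the intervals $I_n(f_n^{-i}(x))$, $i=0,1,2$. Now apply Theorem \ref{realbounds}.
\end{proof}

\begin{corollary}\label{smalldist} Let $\mu(V)\leq2\theta_n<1$ and $j\leq q_{n+1}$, and suppose that $f^j$ has no critical point in the interior of $V$. If $f^j(M)$ has space $\tau\geq9$ in $f^j(V)$, then $Df^j(x)/Df^j(y)=1+O(\tau^{-1/2})$ for all $x,y\in M$.
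\end{corollary}

\begin{proof} By (R$'$), $\sum_{i<j}|f^i(V)|\leq3$. Define $M\subset U\subset W\subset V$ by requiring that $f^j(U)$ and $f^j(W)$ extend $f^j(M)$ on each side by $\sqrt\tau\,|f^j(M)|$ and $\frac{\tau}{3}|f^j(M)|$, respectively. Since $f^j(W)$ has space $1/2$ in $f^j(V)$, Theorem \ref{koebe} bounds the distortion of $f^{j-i}$ on $f^i(W)$ for each $i<j$. Hence $|f^i(U)|\lesssim\tau^{-1/2}|f^i(W)|$, and so $\sum_{i<j}|f^i(U)|\lesssim\tau^{-1/2}$. Apply Theorem \ref{koebe} again, now to $M\subset U$.
\end{proof}

\subsection{Renormalization}\label{secren} Let $c$ be a critical point of $f$, and put $J_n(c)=I_{n+1}(c)\cup I_n(c)$. The $n$-th renormalization $\mathcal{R}^n_cf$ is the pair $(f_{n+1}|_{I_n(c)},f_n|_{I_{n+1}(c)})$, up to affine rescaling. Let $\Lambda_f\colon J_n(c)\to[-1,1]$ be the M\"obius map sending $f_{n+1}(c),c,f_n(c)$ to $-1,0,1$. In this coordinate the pair becomes a map $F\colon[-1,1]\to[-1,1]$,
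\[
F=\Lambda_f\circ f_n\circ\Lambda_f^{-1}\ \text{ on }[-1,0),\qquad F=\Lambda_f\circ f_{n+1}\circ\Lambda_f^{-1}\ \text{ on }[0,1].
\]
The restriction of $F$ to $[-1,1)$ represents the first return map of $f$ to the half-open arc $J_n(c)\setminus\{f_n(c)\}$. Let $s_f=\ell_{n+1}(c)/\ell_n(c)$. Given a second map $g$ with a critical point $c'$, define $\Lambda_g$, $G$ and $s_g$ in the same way. The $C^r$ distance used in \cite{dFdM,EG} is
\[
d_r(\mathcal{R}^n_cf,\mathcal{R}^n_{c'}g)=\max\big\{|s_f-s_g|,\ \|F-G\|_{C^r}\big\},
\]
where the norm is taken on each side of the origin.

Explicitly,
\begin{equation}\label{moebius}
\frac{\Lambda_f^{-1}(y)-c}{f_n(c)-c}=\chi_{s_f}(y),\qquad\text{where}\quad \chi_s(y)=\frac{2sy}{1+s-(1-s)y}.
\end{equation}
By the real bounds, $s_f\asymp1\asymp s_g$. Hence $\chi_{s_f}$ and $\chi_{s_g}$ are bi-Lipschitz on $[-1,1]$, uniformly in $n$, and $\|\chi_{s_f}-\chi_{s_g}\|_{C^0}\lesssim|s_f-s_g|$.

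\section{A reduction of Theorem \ref{thmA}}\label{secreduction}

A single arithmetic condition will be used.

\begin{definition}\label{setB} An irrational $\rho\in(0,1)$ belongs to $\mathcal{B}$ if for every $\varepsilon>0$ there is $\sigma>0$ such that, for all large $n$,
\begin{equation}\label{arith}
\theta_m\geq e^{-\varepsilon n}\,\theta_n\qquad\text{whenever}\quad n\leq m\leq(1+\sigma)n .
\end{equation}
\end{definition}

\begin{maintheorem}\label{thmB} Let $f$ and $g$ be multicritical circle maps with the same rotation number $\rho\in\mathcal{B}$. Let $h$ be an orientation preserving conjugacy from $f$ to $g$ that maps the critical set of $f$ onto that of $g$. Suppose that, for some $\gamma>0$ and every critical point $c$ of $f$,
\begin{equation}\label{hyp}
d_0\big(\mathcal{R}^n_cf,\mathcal{R}^n_{h(c)}g\big)\lesssim e^{-\gamma n}.
\end{equation}
Then $h$ is a $C^{1+\alpha}$ diffeomorphism for some $\alpha>0$.
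\end{maintheorem}

Since $d_0\leq d_1$, Theorem \ref{thmA} follows from Theorem \ref{thmB} and the first assertion of the next lemma.

\begin{lemma}\label{lemarith} The set $\mathcal{B}$ has full measure and contains the set $\mathcal{A}$ of \cite{dFdM,EG}. If $\rho\in\mathcal{B}$, then $\log(1/\theta_m)=O(m)$.
\end{lemma}

\begin{proof} By L\'evy's theorem \cite{Le}, $\frac1n\log q_n$ has a finite limit for almost every $\rho$. By \eqref{theta}, $\frac1n\log(1/\theta_n)$ has the same limit, and this implies \eqref{arith}.

One of the conditions defining $\mathcal{A}$ is that $\sum_{j=n+1}^{n+p}\log a_j\leq p\,\omega(p/n)$ for $0<p\leq n$, where $t\,\omega(t)\to0$ as $t\to0$. Since $\theta_{j-1}/\theta_j\leq2a_j$, it gives $\log(\theta_n/\theta_{n+p})\leq n\,(t\log2+t\,\omega(t))$ with $t=p/n$. Hence $\mathcal{A}\subset\mathcal{B}$.

Finally, take $\varepsilon=1$ in \eqref{arith}. For large $m$ and $n=\lceil m/(1+\sigma)\rceil$ we get $\log(1/\theta_m)\leq n+\log(1/\theta_n)$. Iterating this inequality and summing a geometric series gives the last assertion.
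\end{proof}

Smoothness will come from the following criterion, which goes back to Carleson \cite{Ca}. The fine grid criterion of \cite[Section 4.2]{dFdM} is an extension of it.

\begin{proposition}\label{criterion} Let $h$ be the lift of an orientation preserving circle homeomorphism, and let $0<\alpha<1$. Suppose that, uniformly in $x$ and for all small $t>0$,
\[
\frac{h(x+t)-h(x)}{h(x)-h(x-t)}=1+O(t^\alpha).
\]
Then $h$ is a $C^{1+\alpha}$ diffeomorphism.
\end{proposition}

\begin{proof} Let $v_t(x)=\log\frac{h(x+t)-h(x)}{t}$, a continuous periodic function. By hypothesis, $|v_t(x)-v_t(x-t)|\lesssim t^\alpha$. As $e^{v_{2t}(x)}$ is the average of $e^{v_t(x)}$ and $e^{v_t(x+t)}$, we have $\|v_{2t}-v_t\|_{C^0}\lesssim t^\alpha$. So for each small $t$ the functions $v_{t/2^k}$ converge uniformly to a function $v$ with $\|v-v_t\|_{C^0}\lesssim t^\alpha$. Integrating $\exp(v_{t/2^k})$ and letting $k\to\infty$ gives $h(y)-h(x)=\int_x^ye^v$. Thus $h$ is a $C^1$ diffeomorphism, and $v=\log Dh$ does not depend on $t$. Finally, $|v(x)-v(x-t)|\leq2\|v-v_t\|_{C^0}+|v_t(x)-v_t(x-t)|\lesssim t^\alpha$.
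\end{proof}

\section{Length and measure}\label{secscales}

In this section $f$ is a multicritical circle map with an arbitrary irrational rotation number. Our goal is the following comparison.

\begin{proposition}\label{scales} There are $\lambda\in(0,1)$ and $B>0$ such that the following holds for all intervals $T\subset J$ and all $0\leq n\leq m$.
\begin{enumerate}
\item[(a)] If $\mu(T)\leq\theta_m$ and $\mu(J)\geq\theta_n$, then $|T|\lesssim\lambda^{m-n}|J|$.
\item[(b)] If $\mu(T)\geq\theta_m$ and $\mu(J)\leq2\theta_n$, then $|T|\gtrsim(\theta_m/\theta_n)^B|J|$.
\end{enumerate}
\end{proposition}

Part (b) plays the role of \cite[Lemma 4.11]{dFdM}. It rests on the next lemma, a weak substitute for Yoccoz's lemma on almost parabolic maps \cite[Appendix B]{dFdM}. The first step of its proof is a form of the known fact that fundamental domains containing a critical point of the return map are large \cite[Section 4]{EdF}.

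\begin{lemma}\label{onelevel} For all $x$ and all $n\geq0$ we have $\ell_{n+1}(x)\gtrsim(\theta_{n+1}/\theta_n)^3\,\ell_n(x)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{onelevel}] Each $\ell_n$ is positive, continuous and periodic, so we may assume that $n$ is large. Write $P=f_{n+1}$ and $E=f_n^{-1}$. These two maps move points in the same direction. We assume it is to the right, the other case being the mirror image.

\smallskip
\emph{Step 1: if $z$ is a critical point of $P$, then $\ell_{n+1}(z)\gtrsim\ell_n(z)$.} For some $0\leq i<q_{n+1}$, the point $c=f^i(z)$ is critical for $f$. The quadruple $Q(y)=(y,P(y),E(y),E^2(y))$ spans an interval of measure $2\theta_n$, and $f(Q(y))=Q(f(y))$. By (R$'$) and Theorem \ref{cri}, $b(Q(c))\lesssim b(Q(z))$. By Theorem \ref{realbounds} and Corollary \ref{comparable}, the four lengths that enter $b(Q(c))$ are all comparable to $\ell_n(c)$. Therefore
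\[
1\lesssim b(Q(z))\leq\frac{P(z)-z}{E(z)-z}\asymp\frac{\ell_{n+1}(z)}{\ell_n(z)} .
\]

\smallskip
\emph{Step 2: the estimate between two consecutive critical points $z<z'$ of $P$.} Let $V=[z,z']$. The critical points of $P$ include $q_{n+1}$ consecutive points of an orbit, so $\mu(V)<2\theta_n$ by (R). Hence $\ell_n\asymp L$ on $V$, where $L=\ell_n(z)$. Let $x$ be a point of $V$ at which $\ell_{n+1}=P-\Id$ attains its minimum on $V$, and write this minimum as $\delta L$. We must show that $\delta\gtrsim(\theta_{n+1}/\theta_n)^3$, and for this we may assume that $\delta$ is smaller than a constant of our choice.

By Step 1 and Corollary \ref{comparable}, $\ell_{n+1}\gtrsim L$ on $[z,P(z)]$ and on $[P^{-1}(z'),z']$. So $x$ lies in neither of these intervals. In particular $x$ is an interior minimum, and $DP(x)=1$. Moreover, the two components of $P(V)\setminus\{P(x)\}$ contain $I_{n+1}(P(z))$ and $I_{n+1}(z')$ respectively, so both have length $\gtrsim L$.

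Let $M\subset V$ be the closed interval with left endpoint $x$ such that $|P(M)|=\delta^{2/3}L$. Then $P(M)$ has space $\gtrsim\delta^{-2/3}$ in $P(V)$, and Corollary \ref{smalldist} gives $DP=1+O(\delta^{1/3})$ on $M$. Consequently
\[
|M|\asymp\delta^{2/3}L\qquad\text{and}\qquad P-\Id\leq\delta L+O(\delta^{1/3})\,|M|\lesssim\delta L\quad\text{on }M .
\]
The first time $r$ at which $P^r(x)\notin M$ therefore satisfies $r\gtrsim\delta^{-1/3}$. On the other hand, $(r-1)\,\theta_{n+1}\leq\mu(M)<2\theta_n$. Hence $\delta^{-1/3}\lesssim\theta_n/\theta_{n+1}$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{scales}] Fix $x\in T$. By Corollary \ref{comparable}, in case (a) we have $|T|\lesssim\ell_m(x)$ and $|J|\gtrsim\ell_n(x)$, and in case (b) the opposite inequalities hold. So it suffices to prove that
\[
(\theta_m/\theta_n)^B\lesssim\frac{\ell_m(x)}{\ell_n(x)}\lesssim\lambda^{m-n}.
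\]
Since $\theta_k>2\theta_{k+2}$, the interval $I_k(x)$ contains the adjacent intervals $I_{k+2}(x)$ and $I_{k+2}(f_{k+2}(x))$, whose lengths are comparable. Thus $\ell_{k+2}(x)\leq\lambda^2\ell_k(x)$ for some constant $\lambda<1$. Also $\ell_{k+1}(x)\lesssim\ell_k(x)$ by Corollary \ref{comparable}. This proves the upper bound.

By Lemma \ref{onelevel}, $\ell_m(x)/\ell_n(x)\geq K^{-(m-n)}(\theta_m/\theta_n)^3$ for some constant $K>1$. By \eqref{theta}, $\theta_m/\theta_n\leq2^{-(m-n-1)/2}$. The lower bound follows, with $B=3+2\log_2K$.
\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{secproof}

Let $f$, $g$ and $h$ be as in Theorem \ref{thmB}. Their lifts satisfy $h\circ f=g\circ h$, and $\mu_g(h(T))=\mu_f(T)$ for every interval $T$. Choose $\lambda$ and $B$ so that Proposition \ref{scales} holds for both maps. We first show that $h$ is almost affine near each critical point. This corresponds to the key estimate of \cite[Section 5]{EG}.

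\begin{proposition}[Key estimate]\label{key} There is $\kappa>0$ such that, for every critical point $c$ of $f$, every large $n$ and every interval $T\subset J_n(c)$,
\[
\left|\frac{|h(T)|}{|h(I_n(c))|}-\frac{|T|}{|I_n(c)|}\right|\lesssim e^{-\kappa n}.
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{key}] We use the notation of Section \ref{secren}, with $c'=h(c)$, and put $H=\Lambda_g\circ h\circ\Lambda_f^{-1}$. Let $\Phi(y)$ be the $\mu_f$-measure of the interval between $c$ and $\Lambda_f^{-1}(y)$, taken with the sign of $y$. Define $\Psi$ in the same way for $g$. Both $\Phi$ and $\Psi$ are increasing homeomorphisms from $[-1,1]$ onto $[-\theta_{n+1},\theta_n]$, and $\Psi\circ H=\Phi$. The function
\[
u=\Phi-\Psi
\]
vanishes at $-1$, $0$ and $1$. Each of $\Phi\circ F-\Phi$ and $\Psi\circ G-\Psi$ equals $\theta_n$ on $[-1,0)$ and $-\theta_{n+1}$ on $[0,1]$. Therefore
\begin{equation}\label{cocycle}
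u\circ G-u=\Phi\circ G-\Phi\circ F .
\end{equation}

\smallskip
\emph{Step 1: two deeper levels.} Let $\sigma$ be given by Definition \ref{setB} for $\varepsilon=\gamma/(2B)$, and let $\sigma'$ be given by it for $\varepsilon=\sigma/8$. Put $k=n+\lfloor\sigma n\rfloor$ and $m=n+\lfloor\sigma'n\rfloor$. For large $n$, \eqref{theta} gives $\theta_n/\theta_k\geq e^{\sigma n/4}$, while \eqref{arith} gives $(\theta_n/\theta_m)^2\leq e^{\sigma n/4}$. Thus
\begin{equation}\label{levels}
(\theta_k/\theta_n)^B\geq e^{-\gamma n/2}\qquad\text{and}\qquad\theta_n\theta_k\leq\theta_m^2 .
\end{equation}

\smallskip
\emph{Step 2: the error in one iterate.} Let $y\in[-1,1]$. By \eqref{hyp} and \eqref{moebius}, the subinterval of $J_n(c)$ between $\Lambda_f^{-1}(F(y))$ and $\Lambda_f^{-1}(G(y))$ has length $O(e^{-\gamma n})\,|J_n(c)|$. If its measure were at least $\theta_k$, Proposition \ref{scales}(b) and \eqref{levels} would make its length $\gtrsim e^{-\gamma n/2}|J_n(c)|$. This is impossible for large $n$. So, by \eqref{cocycle},
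\begin{equation}\label{onestep}
|u\circ G-u|\leq\theta_k\qquad\text{on }[-1,1].
\end{equation}

\smallskip
\emph{Step 3: adding the errors.} Consider the first $q_{m+1}$ points of the $g$-orbit of $c'$ in the circle. Since $G$ is a first return map, those that fall in $\Lambda_g^{-1}[-1,1)$ have coordinates $0,G(0),\dots,G^r(0)$ for some $r$. By (R), the values of $\Psi$ at these points are at least $\theta_m$ apart, so $r\leq2\theta_n/\theta_m$. By \eqref{onestep} and \eqref{levels},
\[
|u(G^i(0))|\leq r\,\theta_k\leq2\theta_m\qquad\text{for }0\leq i\leq r .
\]
Again by (R), these points together with $\pm1$ cut $[-1,1]$ into intervals $[v,v']$ with $\Psi(v')-\Psi(v)<2\theta_m$. For $y\in[v,v']$, monotonicity of $\Phi$ and $\Psi$ gives
\[
u(v)-2\theta_m\leq\Phi(v)-\Psi(v')\leq u(y)\leq\Phi(v')-\Psi(v)\leq u(v')+2\theta_m .
\]
Hence $|u|\leq4\theta_m\leq\theta_{m-4}$ on $[-1,1]$.

\smallskip
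\emph{Step 4: back to lengths.} Since $\Psi(H(y))-\Psi(y)=u(y)$, the interval between $\Lambda_g^{-1}(y)$ and $\Lambda_g^{-1}(H(y))$ has $\mu_g$-measure at most $\theta_{m-4}$. By Proposition \ref{scales}(a) for $g$ and by \eqref{moebius}, $|H(y)-y|\lesssim\lambda^{m-n}\lesssim\lambda^{\sigma'n}$. For $x\in J_n(c)$ and $y=\Lambda_f(x)$, we conclude that
\[
\frac{h(x)-h(c)}{h(f_n(c))-h(c)}-\frac{x-c}{f_n(c)-c}=\chi_{s_g}(H(y))-\chi_{s_f}(y)=O\big(\lambda^{\sigma'n}+e^{-\gamma n}\big).
\]
Apply this to the two endpoints of $T$.
\end{proof}

It remains to move an arbitrary small interval to a place where the key estimate applies.

\begin{proof}[Proof of Theorem \ref{thmB}] We verify the hypothesis of Proposition \ref{criterion}. Given $x\in\R$ and a small $t>0$, let $T_-=[x-t,x]$, $T_+=[x,x+t]$ and $T=T_-\cup T_+$. Define $m$ by $\theta_m\leq\mu_f(T)<\theta_{m-1}$, and note that $m\to\infty$ as $t\to0$, uniformly in $x$. Let $\sigma$ now be given by Definition \ref{setB} for $\varepsilon=\kappa/(2B)$, and put $n=\lceil m/(1+\sigma)\rceil$. For small $t$, both $n$ and $m-n$ are comparable to $m$, and
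\begin{equation}\label{lastlevels}
(\theta_m/\theta_n)^B\geq e^{-\kappa n/2}.
\end{equation}

Let $V\supset T$ be the closed interval that has measure $\theta_{n+3}$ on each side of $x$. Let $j\geq0$ be the first time at which $f^j(V)$ contains a critical point $c$ of $f$. By (R$'$), $j<q_{n+4}$. Since $\mu_f(f^j(V))=2\theta_{n+3}<\theta_{n+1}$, we have $f^j(V)\subset J_n(c)$. By the choice of $j$, the map $f^j$ has no critical point in $V$. As $h$ matches the critical sets, $g^j$ has no critical point in $h(V)$.

The union of $f^j(T)$ with either component of $f^j(V\setminus T)$ has measure at least $\theta_{n+3}$. So, by Proposition \ref{scales}(a), $f^j(T)$ has space $\gtrsim\lambda^{-(m-n)}$ in $f^j(V)$. The same holds for $g^j(h(T))$ in $g^j(h(V))$. Write $T'_\pm=f^j(T_\pm)$, so that $h(T'_\pm)=g^j(h(T_\pm))$. Corollary \ref{smalldist}, applied to $f$ and to $g$, gives
\begin{equation}\label{transport}
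\frac{|T'_+|}{|T'_-|}=1+O\big(\lambda^{(m-n)/2}\big),\qquad
\frac{|h(T_+)|}{|h(T_-)|}=\Big(1+O\big(\lambda^{(m-n)/2}\big)\Big)\frac{|h(T'_+)|}{|h(T'_-)|}.
\end{equation}

By Proposition \ref{scales}(b) and \eqref{lastlevels}, $|f^j(T)|\gtrsim e^{-\kappa n/2}|I_n(c)|$. By the first relation in \eqref{transport}, the same bound holds for each of $T'_-$ and $T'_+$. The key estimate therefore yields
\[
\frac{|h(T'_\pm)|}{|h(I_n(c))|}=\big(1+O(e^{-\kappa n/2})\big)\frac{|T'_\pm|}{|I_n(c)|}.
\]
Together with \eqref{transport}, this shows that for some constant $\beta>0$,
\[
\frac{|h(T_+)|}{|h(T_-)|}=1+O(e^{-\beta m}).
\]

Finally, apply Proposition \ref{scales}(b) at levels $0$ and $m$, with $J\supset T$ an interval of measure $\theta_0$. By Lemma \ref{lemarith}, $2t=|T|\gtrsim\theta_m^B\geq e^{-Cm}$ for some constant $C>\beta$. Hence $e^{-\beta m}\lesssim t^{\alpha}$ with $\alpha=\beta/C$, and Proposition \ref{criterion} shows that $h$ is a $C^{1+\alpha}$ diffeomorphism.
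\end{proof}

\begin{remark} Hypothesis \eqref{hyp} enters only in Steps 2 and 4 of the key estimate, and only through the $C^0$ distance. The critical points of the two return maps are never compared with each other. This is why neither the derivatives of the renormalizations nor the number of critical points play any role. As in \cite{EG}, no universal value is claimed for the exponent $\alpha$.
\end{remark}

\end{document}
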